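\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\del}{\partial}
\newcommand{\diff}{{\mathrm d}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pdim}

\numberwithin{equation}{section}

\begin{document}

\title{Residues and the local cohomology of logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
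Denham, Schenck, Schulze, Wakefield and Walther computed the local cohomology
of the modules of logarithmic forms of a generic hyperplane arrangement. We
give a short proof of their theorem, Hilbert series included, from the residue
sequence and Serre duality. It is valid over every field.

We also prove their freeness criterion for divisors in a few lines, without
assumptions on Euler vector fields or on the non-free locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A divisor is free, in the sense of K.~Saito~\cite{Sai80}, when its logarithmic
$1$-forms make up a locally free module. The higher Ext modules of the
logarithmic forms, or dually their local cohomology, record how this condition
fails. Generic hyperplane arrangements are a basic test case. For these,
Ziegler~\cite{Zie89} presented the module of $1$-forms, Rose and
Terao~\cite{RT91} resolved the modules of $p$-forms, and Yuzvinsky~\cite{Yu91}
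resolved the module of derivations. Dolgachev and Kapranov~\cite{DK93} studied
the associated vector bundle on projective space, and Musta\c t\u a and
Schenck~\cite{MS01} related the two points of view.

The local cohomology was determined by Denham, Schenck, Schulze, Wakefield and
Walther \cite[Thm.~4.1]{DSSWW}. For $n$ generic hyperplanes in $\ell$-space and
$0<p<\ell-1$, they showed that the module of relative logarithmic $p$-forms has
just one higher Ext module, the $p$-th, and that its length is
$\binom{n-1}{\ell}$. They also found its Hilbert series. Their proof, which
assumes good characteristic, carries these modules through a
deletion-restriction induction. For this, certain long exact sequences must
break into short ones, and most of the work goes into showing that they do. The
ingredients are the resolutions of Ziegler and Yuzvinsky, a surjectivity
theorem of Wiens~\cite{Wi01}, a comparison of $p$-forms with exterior powers
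from \cite{DS12}, a duality for spherical modules, and two spectral sequence
arguments.

Our proof uses none of these. We pass to projective space, where deletion and
restriction are related by the residue sequence, and carry only a
\emph{vanishing} statement through the induction. Vanishing is inherited by
extensions, so no connecting map has to be understood. The statement and its
Serre dual leave room for a single intermediate cohomology module. They also
exhibit every root of the Hilbert polynomial, and so give all the dimensions.

Both devices have precedents. Kanarek \cite[Lem.~1.4]{Kan96} used induction
along the residue sequence to show that the twists $k\ge0$ of logarithmic forms
along a (resolved) arrangement have no higher cohomology; here we follow the
negative twists as well. Reading a cohomology table from the roots of the
Hilbert polynomial is familiar from the supernatural bundles of Eisenbud and
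Schreyer~\cite{ES09}.

\subsection{Logarithmic forms and residues}\label{ss:log}

Let $Y$ be a reduced divisor with local equation $f$ on a smooth variety $X$
over a field $\KK$. The sheaf $\Omega^p(\log Y)$ consists of the rational
$p$-forms $\omega$ for which $f\omega$ and $f\,\diff\omega$ are regular, or
equivalently $f\omega$ and $\diff f\wedge\omega$ are. The sheaf
$\Der(-\log Y)$ consists of the vector fields $\theta$ for which $\theta(f)/f$
is regular.

We recall the normal crossing case, in which the components of $Y$ are smooth
and $f=z_1\cdots z_r$ in suitable local coordinates $z_1,\dots,z_m$ (see
\cite[\S2]{EV92}). If $f\omega=\sum_Ig_I\,\diff z_I$ is regular, then
$\diff f\wedge\omega=\sum_{i\le r}(\diff z_i/z_i)\wedge f\omega$ is regular
exactly when $z_i$ divides $g_I$ for all $i\le r$ with $i\notin I$. Thus, in any
characteristic, the $p$-fold exterior products of
\begin{equation}\label{eq:basis}
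\frac{\diff z_1}{z_1},\dots,\frac{\diff z_r}{z_r},\
\diff z_{r+1},\dots,\diff z_m
\end{equation}
form a local basis of $\Omega^p(\log Y)$. Two facts can be read from this
basis. First, $\Omega^p(\log Y)=\bigwedge^p\Omega^1(\log Y)$ is a vector bundle
of rank $\binom mp$, and
\begin{equation}\label{eq:pairing}
\wedge\colon\Omega^p(\log Y)\times\Omega^{m-p}(\log Y)
\longrightarrow\Omega^m_X(Y)
\end{equation}
is a perfect pairing. Second, let $H$ be a component of $Y$, let $Y'$ be the
union of the others, and put $Y''=Y'\cap H$. For $p\ge1$ one has the exact
\emph{residue sequence}
\begin{equation}\label{eq:res}
0\longrightarrow\Omega^p_X(\log Y')\longrightarrow\Omega^p_X(\log Y)
\longrightarrow\Omega^{p-1}_H(\log Y'')\longrightarrow0.
\end{equation}
If $H=\{z_1=0\}$ and $\eta,\eta'$ do not involve $\diff z_1$, the surjection
sends $(\diff z_1/z_1)\wedge\eta+\eta'$ to $\eta|_H$.

\subsection{Arrangements}

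Let $S=\KK[x_1,\dots,x_\ell]$ be the coordinate ring of
$V=\mathbb A^\ell_\KK$, where $\ell\ge2$, and let $\m=(x_1,\dots,x_\ell)$. An
arrangement $\A$ is a union of $n$ linear hyperplanes in $V$, and $\PP\A$ is
its image in $\PP^{\ell-1}$. The hyperplanes are \emph{in general position} if
any $\ell$ or fewer of their equations are linearly independent; then $\PP\A$
has normal crossings. If also $n\ge\ell$, then $\A$ is \emph{generic} of rank
$\ell$. The case $n=\ell$ is the Boolean arrangement.

We write $\Omega^p(\A)$ for the $S$-module of logarithmic $p$-forms on $V$,
graded by $\deg x_i=\deg\diff x_i=1$. The forms killed by contraction with
$\chi=\sum_ix_i\,\del/\del x_i$ make up the submodule $\Omega^p_0(\A)$ of
\emph{relative} forms.

\begin{dfn}
We call an $S$-module $M$ \emph{$p$-spherical} when it has projective dimension
at most $p$ and $\Ext^i_S(M,S)$ vanishes for $0<i<p$.
\end{dfn}

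For finitely generated $M\neq0$, the projective dimension is the largest $i$
with $\Ext^i_S(M,S)\ne0$. So the condition says that $\Ext^i_S(M,S)=0$ for
$i\ne0,p$.

\subsection{Cohomology on projective space}\label{ss:facts}

The proof of the main theorem draws on four textbook facts, valid over any
field (see \cite[III.5, III.7]{Har77} and \cite[App.~4]{Eis95}). Let $\calE$ be
a vector bundle of rank $r$ on $\PP^m$, where $m=\ell-1\ge1$.
\begin{enumerate}
\item[(a)] If $H^i(\calO(k))\ne0$, then either $i=0$ and $k\ge0$, or $i=m$ and
$k<-m$.
\item[(b)] The function $k\mapsto\sum_i(-1)^i\dim H^i(\calE(k))$ is a
polynomial, the Hilbert polynomial of $\calE$, with leading term $rk^m/m!$.
\item[(c)] (Serre duality) $H^i(\calE)$ is dual to
$H^{m-i}(\calE^\vee\otimes\Omega^m)$.
\item[(d)] (Local duality) Let $M=\bigoplus_kH^0(\calE(k))$. Then
$H^0_\m(M)=H^1_\m(M)=0$, and $H^{i+1}_\m(M)_k=H^i(\calE(k))$ for $i\ge1$.
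Dually, $\Ext^i_S(M,S)=0$ for $i\ge m$, and
\[
\Ext^i_S(M,S)_j\cong H^{m-i}(\calE(-j-\ell))^*\qquad\text{for }0\le i<m.
\]
\end{enumerate}

Section~\ref{sec:jac} briefly treats the other principal result of
\cite{DSSWW}, a criterion for freeness. Section~\ref{sec:generic}, which is
independent of it, proves the main theorem on generic arrangements.

\section{Associated primes of the Jacobian scheme}\label{sec:jac}

Here $Y$ is a reduced divisor on an $\ell$-dimensional space $X$, which is
either a smooth variety over an algebraically closed field or a complex
manifold. We also allow an arrangement $Y$ in $X=V$ over any field. The
\emph{Jacobian scheme} $Z$ is defined locally by the ideal
$I=(f,\del f/\del z_1,\dots,\del f/\del z_\ell)$, and has codimension at least
$2$. It is of \emph{pure codimension $2$} if, at each point, every associated
prime of $I$ has height $2$; this includes the case $Z=\emptyset$.

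The sheaves $\Der(-\log Y)$ and $\Omega^1(\log Y)$ are dual to each other
\cite[\S1]{Sai80}. Indeed, this is clear from \eqref{eq:basis} away from $Z$,
and sections of both sheaves extend across $Z$ because regular functions do.

\begin{thm}\label{thm:jac}
Assume that every stalk of $\Omega^1(\log Y)$ has projective dimension at most
$1$. Then freeness of $Y$ is equivalent to $Z$ being of pure codimension $2$.
\end{thm}

\begin{proof}
Fix $x\in X$ and put $R=\calO_{X,x}$, $D=\Der(-\log Y)_x$ and
$\Omega=\Omega^1(\log Y)_x$. A logarithmic vector field is the same thing as a
relation among the generators of $I$, so there is an exact sequence
\[
0\longrightarrow D\longrightarrow R^{\ell+1}\longrightarrow R
\longrightarrow R/I\longrightarrow0.
\]
If $\Omega$ is free, then $\pd R/I\le2$, and the Auslander--Buchsbaum formula
excludes associated primes of height greater than $2$.

Otherwise, let $\p$ be minimal among the primes at which $\Omega$ is not free,
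and replace $R$ by $R_\p$. Then $D$ is not free, and $N=\Ext^1_R(\Omega,R)$ is
non-zero of finite length. A free resolution $0\to F_1\to F_0\to\Omega\to0$
dualizes to
\[
0\longrightarrow D\longrightarrow F_0^\vee\longrightarrow F_1^\vee
\longrightarrow N\longrightarrow0.
\]
The two sequences give $\pd R/I=\pd D+2=\pd N=\dim R$, and this number is at
least $3$. Hence $R/I$ has depth $0$, and $\p$ is an associated prime of $I$ of
height at least $3$.
\end{proof}

\begin{rmk}
In \cite[Thm.~2.5]{DSSWW} this is proved, by a spectral sequence, for Euler
homogeneous divisors with zero-dimensional non-free locus.
Theorem~\ref{thm:jac} also covers the versions for arrangements and for
holonomic divisors in \cite[Cor.~2.7, Thm.~2.18]{DSSWW}. A similar depth count
was used by Mond \cite[Prop.~2.2]{Mon00} for almost free divisors.
\end{rmk}

\section{Generic arrangements}\label{sec:generic}

The following statement contains \cite[Thm.~4.1]{DSSWW} and its graded
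refinement. The field $\KK$ is arbitrary.

\begin{thm}\label{thm:main}
Let $\A$ be a generic arrangement of rank $\ell$ with $n$ hyperplanes, and let
$0<p<\ell-1$. The module $\Omega^p_0(\A)$ is $p$-spherical, and
$\Ext^p_S(\Omega^p_0(\A),S)$ has finite length $\binom{n-1}{\ell}$. More
precisely,
\begin{equation}\label{eq:hilb}
\dim_\KK\Ext^p_S(\Omega^p_0(\A),S)_j
=\binom{j+\ell-1}{\ell-1-p}\binom{n-\ell-1-j}{p}
\end{equation}
for $-p\le j\le n-\ell-1-p$, and the other graded pieces are zero.
\end{thm}

We need two lemmas. The first is the usual passage from the cone to projective
space (compare \cite{MS01,DS12}).

\begin{lem}\label{lem:cone}
For any arrangement $\A$, there is an equality of graded $S$-modules
\[
\Omega^p_0(\A)=\bigoplus_{k\in\Z}
H^0\bigl(\PP^{\ell-1},\Omega^p(\log\PP\A)(k)\bigr).
\]
\end{lem}

\begin{proof}
On $V_i=\{x_i\ne0\}$ take as coordinates $x_i$ and the coordinates
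$z=(x_j/x_i)_{j\ne i}$ of the chart $U_i\subset\PP^{\ell-1}$. In these,
$\chi=x_i\,\del/\del x_i$, and $\A$ has the equation $g(z)=f/x_i^n$. So a form
$\omega$ of degree $k$ is killed by $\chi$ exactly when $\omega=x_i^k\eta_i$
for a rational form $\eta_i$ on $U_i$. It is then logarithmic on $V_i$ exactly
when $g\eta_i$ and $\diff g\wedge\eta_i$ are regular, that is, when $\eta_i$ is
logarithmic on $U_i$. The families of such $\eta_i$ with
$x_i^k\eta_i=x_j^k\eta_j$ are the sections of $\Omega^p(\log\PP\A)(k)$.
Finally, a form which is logarithmic on $V\smallsetminus\{0\}$ is logarithmic
on $V$, since regular functions extend across the origin.
\end{proof}

The second lemma rests on the observation that the residue lowers the dimension
of the space and the degree of the form together, so that their difference $q$
does not change.

\begin{lem}\label{lem:van}
Let $p\ge0$ and $q\ge1$, and let $Y$ be a union of $n\ge1$ hyperplanes in
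general position in $\PP^{p+q}$. If $H^i(\Omega^p(\log Y)(k))\ne0$, then
\begin{equation}\label{eq:van}
(i=0\text{ and }k\ge0)\qquad\text{or}\qquad(i\ge q\text{ and }k<-q).
\end{equation}
\end{lem}

\begin{proof}
For the single hyperplane $x_1=0$, the forms $\diff x_i-x_i\,\diff x_1/x_1$
with $i\ge2$ have degree $1$ and are a basis of $\Omega^1_0$, by
\eqref{eq:basis}. So Lemma~\ref{lem:cone} gives
$\Omega^1(\log Y)\cong\calO(-1)^{p+q}$ when $n=1$. Hence, if $n=1$ or $p=0$,
the bundle $\Omega^p(\log Y)$ is a sum of copies of $\calO(-p)$. By
\S\ref{ss:facts}(a), its $k$-th twist has cohomology only for $i=0$ and
$k\ge p$, or for $i=p+q$ and $k<-q$. Both cases satisfy \eqref{eq:van}.

For $n\ge2$ and $p\ge1$, we use induction on $n$. Choose a hyperplane $H$ of
$Y$. By \eqref{eq:res}, one of the groups
\[
H^i\bigl(\PP^{p+q},\Omega^p(\log Y')(k)\bigr),\qquad
H^i\bigl(\PP^{(p-1)+q},\Omega^{p-1}(\log Y'')(k)\bigr)
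\]
is non-zero. Each of $Y'$ and $Y''$ consists of $n-1$ hyperplanes in general
position, and $i$, $k$ and $q$ are unchanged. So \eqref{eq:van} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=\ell-1$, $q=m-p$ and $\calE=\Omega^p(\log\PP\A)$, so that $p,q\ge1$. By
\eqref{eq:pairing} and Serre duality, $H^i(\calE(k))$ is dual to
$H^{m-i}(\Omega^q(\log\PP\A)(-k-n))$. Apply Lemma~\ref{lem:van} to both groups,
exchanging $p$ and $q$ for the second. We find that $H^i(\calE(k))\ne0$
requires both \eqref{eq:van} and
\begin{equation}\label{eq:dual}
(i=m\text{ and }k\le-n)\qquad\text{or}\qquad(i\le q\text{ and }k>p-n).
\end{equation}
For $0<i<m$, the two conditions force $i=q$ and $p-n<k<-q$. By
Lemma~\ref{lem:cone} and local duality, $\Ext^i_S(\Omega^p_0(\A),S)$ therefore
vanishes for $i\ne0,p$, which means that $\Omega^p_0(\A)$ is $p$-spherical.
Moreover,
\[
\Ext^p_S(\Omega^p_0(\A),S)_j\cong H^q(\calE(-j-\ell))^*
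\]
vanishes unless $-p\le j\le n-\ell-1-p$.

All cohomology of $\calE(k)$ vanishes for $k=-1,\dots,-q$ by \eqref{eq:van},
and for $k=1-n,\dots,p-n$ by \eqref{eq:dual}. Since $n>p+q$, these are $m$
distinct roots of the Hilbert polynomial $P$ of $\calE$. The leading term of
$P$ is $\binom mpk^m/m!=k^m/(p!\,q!)$, so
\[
P(k)=\frac{(k+1)\cdots(k+q)}{q!}\cdot\frac{(k+n-1)\cdots(k+n-p)}{p!}.
\]
For $p-n<k<-q$, conditions \eqref{eq:van} and \eqref{eq:dual} allow only
$i=q$. In this range, then,
\begin{equation}\label{eq:hq}
\dim H^q(\calE(k))=(-1)^qP(k)=\binom{-k-1}{q}\binom{k+n-1}{p},
\end{equation}
which becomes \eqref{eq:hilb} for $k=-j-\ell$. The right side of \eqref{eq:hq}
counts the subsets of $\{1,\dots,n-1\}$ of size $q+1+p=\ell$ whose $(q+1)$-st
smallest element is $-k$. Its sum over $k$ is therefore $\binom{n-1}{\ell}$.
\end{proof}

\begin{rmk}
The proof gives the top local cohomology too. By \eqref{eq:van} and
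\eqref{eq:dual}, each twist $\calE(k)$ has at most one non-zero cohomology
group, necessarily of dimension $|P(k)|$; so $\calE$ is supernatural in the
sense of \cite{ES09}. Thus $H^i_\m(\Omega^p_0(\A))_k$ has dimension $|P(k)|$ if
$i=\ell-p$ and $p-n<k<p+1-\ell$, or if $i=\ell$ and $k\le-n$. It is zero in all
other cases.
\end{rmk}

We finish by recovering the generating functions of
\cite[Lem.~4.11, Cor.~4.12]{DSSWW}. Write $h_{n,\ell,p}(t)$ for the Hilbert
series of $\Ext^p_S(\Omega^p_0(\A),S)$ in Theorem~\ref{thm:main}.

\begin{cor}
For $0<p<\ell-1$,
\begin{equation}\label{eq:Q}
\sum_{n\ge\ell}h_{n,\ell,p}(t)\,s^n
=\frac{t^{-p}s^{\ell+1}}{(1-s)^{p+1}(1-st)^{\ell-p}}.
\end{equation}
Summing over all $1\le p\le\ell-2\le n-2$, one has
\[
\sum_{n,\ell,p}h_{n,\ell,p}(t)\,s^nu^\ell v^p
=\frac{s^4u^3v}{(1-s)(1-st)(1-st-su)(t-st-suv)}.
\]
\end{cor}

\begin{proof}
Let $q=\ell-1-p$, and substitute $j=a-p$ and $n=\ell+1+a+b$ in
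\eqref{eq:hilb}. The left side of \eqref{eq:Q} becomes
\[
t^{-p}s^{\ell+1}\sum_{a,b\ge0}\binom{a+q}{q}\binom{b+p}{p}(st)^as^b,
\]
and the binomial series gives \eqref{eq:Q}. Multiplied by $u^\ell v^p$, the
right side of \eqref{eq:Q} equals
\[
\frac{s^2u}{(1-s)(1-st)}
\Bigl(\frac{suv}{t(1-s)}\Bigr)^p\Bigl(\frac{su}{1-st}\Bigr)^q.
\]
The second formula follows by summing the geometric series over $p,q\ge1$.
\end{proof}

\end{document}
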